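\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ghdim}{gh.dim.}
\DeclareMathOperator{\gldim}{gl.dim.}
\DeclareMathOperator{\Sq}{Sq}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}

\title{The global dimension of real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hovey and Lockridge used united $K$-theory to bound the global
dimensions of the $2$-local ring spectra $KO$ and $ko$.  We give a
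short proof of their theorem from Bott periodicity, Wood's cofiber
sequence, and Postnikov towers.  The method also gives the exact
values: $KO$ has global dimension $2$, and $ko$ has global dimension
$4$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a commutative $S$-algebra, with derived category
$\cat{D}(E)$.  A map in $\cat{D}(E)$ is a \textbf{ghost} if it induces
zero on homotopy groups.  The \textbf{global dimension} $\gldim E$ is
the least $n$ such that all composites of $n+1$ ghosts are null.
Asking this only of composites with compact domain gives the
\textbf{ghost dimension} $\ghdim E\leq\gldim E$.

The main computation of Hovey and Lockridge
in~\cite{hovey-lockridge} is that, at the prime $2$,
\[
1\leq\gldim KO\leq 3 \quad\text{and}\quad 4\leq\gldim ko\leq 5.
\]
In the journal version the lower bound for $KO$ is raised to $2$.  The
difficulty lies in the upper bounds, since both coefficient rings have
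infinite global dimension.  For $KO$, their proof rests on Bousfield's
structure theory for CRT-modules~\cite{bousfield}, which combine real,
complex, and self-conjugate $K$-theory.  It needs both the
classification of the projective CRT-modules and the theorem that the
CRT-module of a $KO$-module has projective dimension at most $1$.  For
$ko$, it rests on Wolbert's connective version of this theory and the
associated spectral sequence~\cite{wolbert}.
White~\cite[Section~3]{white} reported in 2015 that the exact values
were still open, and we know of no later determination of them, nor of
another proof of the upper bounds.

The purpose of this paper is to prove the theorem without any of this
structure theory.  In Section~\ref{sec-filtration} we filter maps of
$ko$-modules by how far they shift the tower of connective covers.
Wood's cofiber sequence shows that $H\Z$ is a $ko$-module with cells in
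dimensions $0$, $2$, $3$, and $5$, and the rest is counting.  A ghost
has filtration at least $1$.  Since there is no $1$-cell, a composite
of two ghosts has filtration at least $3$.  Since the top cell has
dimension $5$, a map of filtration $7$ is null.  So five ghosts compose
to zero.  Between $KO$-modules a map of filtration $5$ is already null,
and so four ghosts compose to zero.  In Section~\ref{sec-real} we
combine this with two examples to obtain
\[
2\leq\gldim KO\leq 3\quad\text{and}\quad\gldim ko=4,
\]
which contains both versions of the Hovey--Lockridge theorem.  We close
with a short section, not needed for that theorem, showing that
$\gldim KO=2$.

The closest earlier argument known to us is due to
Olander~\cite[Proposition~1 and Theorem~1]{olander}.  He uses the same
kind of multiplicative filtration, on the bounded derived category of
an abelian category, to show that long composites of ghosts vanish on a
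regular scheme, and he traces the idea to
Christensen~\cite[Proposition~4.5]{christensen}.  Dividing a map of
towers by the shift map is also familiar, as division by $\tau$, from
synthetic spectra~\cite{pstragowski}.  What we add is the application
to unbounded $ko$-modules, the gain of an extra filtration for each
pair of ghosts, and the treatment of periodic modules.  We claim no
novelty for the lower bounds; in particular, the example for $ko$ is
that of Hovey and Lockridge.

\section{The Postnikov filtration}\label{sec-filtration}

In this section we define the filtration and locate ghosts in it.  All
spectra and abelian groups are $2$-local, and $\Z$ means $\Z_{(2)}$.
We work in the stable $\infty$-category of $ko$-modules, and write
$[X,Y]$ for maps in its homotopy category $\cat{D}(ko)$.

We use two classical results about $K$-theory.  The first is Bott
periodicity: $\pi_*ku=\Z[v]$ with $|v|=2$; the groups $\pi_iko$ for
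$0\leq i\leq 7$ are
\[
\Z,\quad \Z/2\,\{\eta\},\quad \Z/2\,\{\eta^2\},\quad 0,\quad \Z,\quad
0,\quad 0,\quad 0;
\]
and these repeat under multiplication by a class $\beta\in\pi_8ko$,
with $KO=ko[\beta^{-1}]$.  The second is Wood's theorem
(see~\cite{bruner,mathew}), which is the exact triangle of $ko$-modules
\begin{equation}\label{eq-wood}
\Sigma ko\xrightarrow{\eta}ko\xrightarrow{c}ku
\xrightarrow{\partial}\Sigma^2ko.
\end{equation}
Inverting $\beta$ gives the same triangle for $KO$ and $KU$.

We also use the Postnikov $t$-structure on
$ko$-modules~\cite[Proposition~7.1.1.13]{lurie}.  Thus a module $X$ has
functorial covers $X\cov{n}\to X$, where $X\cov{n}$ has the homotopy of
$X$ in degrees $\geq n$ and no other homotopy.  Every map from
$X\cov{n}$ to a module with homotopy only in degrees $<n$ is null.  A
module whose only homotopy group is $A$, in degree $0$, is equivalent
to $HA$, and $[HA,HB]=\Hom(A,B)$.

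In particular, $H\Z$ is the cofiber of $v\colon\Sigma^2ku\to ku$.
By~\eqref{eq-wood}, it is therefore a $ko$-module with one cell in each
of the dimensions $0$, $2$, $3$, and $5$, the $2$-cell being attached
by $\eta$.  This has the following consequences.

\begin{lemma}\label{lem-EM}
Let $A$, $B$, and $C$ be abelian groups.
\begin{enumerate}
\item If $\pi_iN=0$ for $i\leq 6$, then $[HA,N]=0$.
\item If $A$ is free, then $[HA,\Sigma HB]=0$.
\item Every composite $HA\to\Sigma HB\to\Sigma^2HC$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is free, then $HA$ has cells only in dimensions $0$, $2$, $3$,
and $5$, which proves~(2).  In general, a free resolution of $A$ gives
an exact triangle
\begin{equation}\label{eq-res}
HF_1\to HF_0\to HA\to\Sigma HF_1.
\end{equation}
So $HA$ has cells only in dimensions $0$ through $6$, which proves~(1).
By~(2), a map $HA\to\Sigma HB$ factors through $\Sigma HF_1$, and
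by~(2) again, every map $\Sigma HF_1\to\Sigma^2HC$ is null.  This
proves~(3).
\end{proof}

A \textbf{tower} $T$ is a diagram $\dotsb\to T_{n+1}\to T_n\to\dotsb$
of $ko$-modules, indexed by all the integers.  Towers form a stable
$\infty$-category, with limits and colimits computed termwise; a map of
towers includes the homotopies that make its squares commute.  We write
$\gr_nT$ for the cofiber $T_n/T_{n+1}$.  The structure maps of $T$
define a map of towers $\iota\colon T_{\bullet+1}\to T$.  The next
lemma is a form of the standard adjunction between filtered and graded
objects (see, for example,~\cite[Section~1.5]{dkss}).

\begin{lemma}\label{lem-tower}
If $g\colon U\to T$ is a map of towers and $\gr_ng$ is null for every
$n$, then $g$ factors through $\iota\colon T_{\bullet+1}\to T$.
\end{lemma}

\begin{proof}
Let $Q$ be the cofiber of $\iota$.  Its structure map
$T_{n+1}/T_{n+2}\to T_n/T_{n+1}$ factors through $T_{n+1}/T_{n+1}=0$.
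A tower is determined up to equivalence by its terms and the homotopy
classes of its structure maps, so $Q$ is the product over $n$ of the
towers with $Q_n$ in position $n$ and zero elsewhere.  A map from $U$
to the $n$th factor is a map $U_n\to Q_n$ together with a nullhomotopy
on $U_{n+1}$, that is, a map $\gr_nU\to Q_n$.  Hence the group of
homotopy classes of maps $U\to Q$ is $\prod_n[\gr_nU,Q_n]$, naturally
in $U$.  Precomposition with $g$ is therefore zero on maps into $Q$.
In particular, $U\to T\to Q$ is null.
\end{proof}

The covers of a module $X$ form a tower $X\cov{\bullet}$, with colimit
$X$ and with $\gr_nX\cov{\bullet}=\Sigma^nH\pi_nX$.  The shifted towers
$X\cov{\bullet+k}$ have the same colimit, and $\iota$ induces the
identity on it.

\begin{definition}\label{defn-filtration}
A \textbf{$k$-lift} of a map $f\colon X\to Y$ in $\cat{D}(ko)$ is a map
of towers $g\colon X\cov{\bullet}\to Y\cov{\bullet+k}$ that induces $f$
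on colimits.  We say that $f$ has \textbf{filtration at least $k$} if
it has a $k$-lift.
\end{definition}

By Lemma~\ref{lem-tower}, a $k$-lift $g$ factors through a $(k+1)$-lift
whenever all the maps
\[
\gr_ng\colon\Sigma^nH\pi_nX\to\Sigma^{n+k}H\pi_{n+k}Y
\]
are null.  We now apply this three times.

\begin{proposition}\label{prop-filtration}
The following hold in $\cat{D}(ko)$.
\begin{enumerate}
\item A composite of maps of filtration at least $k$ and at least
$\ell$ has filtration at least $k+\ell$.
\item A ghost has filtration at least $1$.
\item A composite of two ghosts has filtration at least $3$.
\item A map of filtration at least $7$ is null.
\end{enumerate}
\end{proposition}

\begin{proof}
For~(1), shift the second lift and compose it with the first.  For~(2),
any map $f$ has the $0$-lift $f\cov{\bullet}$, and
$\gr_nf\cov{\bullet}=\Sigma^nH\pi_nf$ is null when $f$ is a ghost.

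For~(3), choose $1$-lifts of two ghosts $X\to Y\to W$.  Their composite
is a $2$-lift, whose effect on $\gr_n$ is a composite
\[
\Sigma^nH\pi_nX\to\Sigma^{n+1}H\pi_{n+1}Y\to\Sigma^{n+2}H\pi_{n+2}W.
\]
This is null by Lemma~\ref{lem-EM}(3), so there is a $3$-lift.

For~(4), Lemma~\ref{lem-EM}(1) shows that every $k$-lift with $k\geq7$
factors through a $(k+1)$-lift.  Starting from a $7$-lift $g$ of
$f\colon X\to Y$, we get $k$-lifts for all $k\geq7$, compatible up to
homotopy.  By the Milnor sequence, $g$ factors through the tower
$\holim_kY\cov{\bullet+k}$.  Each term of this tower is zero, because
the connectivity of $Y\cov{n+k}$ tends to infinity with $k$.  So $g$ is
null, and hence so is $f$.
\end{proof}

\section{Real $K$-theory}\label{sec-real}

Proposition~\ref{prop-filtration} is all we need for the upper bound on
$\gldim ko$.  To treat $KO$, note that
$KO\wedge_{ko}X=X[\beta^{-1}]\simeq X$ for every $KO$-module $X$.  So
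$\cat{D}(KO)$ is a full subcategory of $\cat{D}(ko)$, with the same
notion of ghost.  Periodicity lets us shorten the filtration on this
subcategory.

\begin{lemma}\label{lem-periodic}
Let $X$ and $Y$ be $KO$-modules, and let $n$ be an integer.
\begin{enumerate}
\item The restriction $[X,Y]\to[X\cov{n},Y]$ is injective.
\item If $N$ is a $ko$-module with $\pi_iN=0$ for $i\leq n+4$, then
$[X\cov{n},N]=0$.
\end{enumerate}
In particular, a map $X\to Y$ of filtration at least $5$ is null.
\end{lemma}

\begin{proof}
The module $X/X\cov{n}$ is bounded above, so it becomes zero when
$\beta$ is inverted.  It therefore has no nonzero maps to $Y$, which
proves~(1).

For~(2), consider the exact triangles
\begin{equation}\label{eq-attach}
\Sigma^{m-2}H\pi_{m-1}X\xrightarrow{\delta_m}X\cov{m}\to X\cov{m-1}
\to\Sigma^{m-1}H\pi_{m-1}X.
\end{equation}
For $m\leq n$ the first term has no nonzero maps to $N$, by
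Lemma~\ref{lem-EM}(1).  So any map $X\cov{n}\to N$ extends successively
over $X\cov{n-1},X\cov{n-2},\dotsc$, and hence over their homotopy
colimit $X$.  But by adjunction, a map $X\to N$ factors through the
function module
\[
F_{ko}(KO,N)=F_{ko}(\hocolim_j\Sigma^{-8j}ko,N)=\holim_j\Sigma^{8j}N,
\]
which is zero because $N$ is bounded below.

Finally, if $f\colon X\to Y$ has filtration at least $5$, then its
restriction to $X\cov{0}$ factors through $Y\cov{5}$.  This restriction
is null by~(2), and so $f$ is null by~(1).
\end{proof}

We can now prove the theorem of Hovey and Lockridge, with the exact
value in the connective case.

\begin{theorem}\label{thm-main}
At the prime $2$, we have
\[
2\leq\ghdim KO\leq\gldim KO\leq3
\]
and
\[
\ghdim ko=\gldim ko=4.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-filtration}, a composite of five ghosts in
$\cat{D}(ko)$ has filtration at least $3+3+1=7$, and so is null.  A
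composite of four ghosts in $\cat{D}(KO)$ has filtration at least
$3+3=6$, and so is null by Lemma~\ref{lem-periodic}.  This proves both
upper bounds.

For the lower bound for $ko$ we follow~\cite{hovey-lockridge} and use
Steenrod operations on the compact module $H\F_2=H\Z/2$.  The Bockstein
$\Sq^1$ is a map of $ko$-modules.  The $k$-invariant of
$ko\cov{1}/ko\cov{3}$ is a map of $ko$-modules
$H\F_2\to\Sigma^2H\F_2$.  It is nonzero as a map of spectra, since
$\eta\cdot\eta\neq0$ in $\pi_2ko$, and so its underlying operation is
$\Sq^2$.  Both maps are ghosts for degree reasons, and
\[
\Sq^2\Sq^1\Sq^2\Sq^1=\Sq^5\Sq^1\neq0.
\]
Hence $\ghdim ko\geq4$.

For $KO$, let $C(x)$ denote the cofiber of an element $x\in\pi_*S$, and
let
\[
a\colon C(\eta)\to S^2\to\Sigma^2C(\eta)\quad\text{and}\quad
b\colon C(2)\to S^1\to\Sigma C(2)
\]
be the maps that collapse to the top cell and then include the bottom
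cell.  They act on the compact module
$M=KO\wedge C(\eta)\wedge C(2)\simeq KU\wedge C(2)$, whose homotopy is
$(\pi_*KU)/2$.  This is concentrated in even degrees, so $b$ acts by a
ghost.  To see that $a$ does too, we check that
\[
\pi_{j+2}KU\xrightarrow{\partial}\pi_jKO\xrightarrow{c}\pi_jKU
\]
has image in $2\pi_jKU$.  If $4\nmid j$, then $\pi_jKO$ is finite and
$c=0$.  If $j\equiv0\pmod 8$, the image of $\partial$ is the kernel of
$\eta$, which is $2\pi_jKO$.  If $j\equiv4\pmod 8$, the cokernel of $c$
is $\pi_{j-2}KO=\Z/2$, so the image of $c$ is $2\pi_jKU$.

Suppose that the composite $1\wedge a\wedge b$ of these two ghosts were
null.  It would remain null after extending scalars to $KU$.  Since
$\eta$ is zero in $\pi_*KU$, the collapse
$KU\wedge C(\eta)\to\Sigma^2KU$ has a section and the inclusion
$KU\to KU\wedge C(\eta)$ has a retraction.  Composing with these, we
would find that $1_{KU}\wedge b$ is null.  Its fiber $KU\wedge C(4)$
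would then be a sum of two copies of $KU\wedge C(2)$, whereas
$\pi_0(KU\wedge C(4))=\Z/4$.  Hence $\ghdim KO\geq2$.
\end{proof}

\section{Composites of three ghosts}\label{sec-three}

It remains to decide whether $\gldim KO$ is $2$ or $3$.  A composite of
three ghosts has filtration at least $4$, one less than
Lemma~\ref{lem-periodic} requires.  Only one step in the proof of that
lemma fails, namely the extension from $X\cov{0}$ to $X\cov{-1}$.  In
this section we show that a ghost gains an extra filtration on the
attaching map $\delta_0$ of~\eqref{eq-attach}, which repairs that step.
We first need the familiar relation between $\eta$ and the first
$k$-invariant.

\begin{lemma}\label{lem-eta}
Let $\kappa\colon HA\to\Sigma^2HB$ be a map of $ko$-modules with fiber
$P$, and let $V\subseteq B$ be the image of
$\eta\colon A=\pi_0P\to\pi_1P=B$.  Then $\kappa$ factors through
$\Sigma^2HV\to\Sigma^2HB$.
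\end{lemma}

\begin{proof}
We must show that the induced map $\kappa'\colon HA\to\Sigma^2H(B/V)$
is null.  Let $P'$ be its fiber.  The map $P\to P'$ shows that $\eta$
annihilates $\pi_0P'=A$.  So every $x\colon ko\to P'$ extends over
$H\Z$, since the obstructions on the cells of dimensions $2$, $3$, and
$5$ are $\eta x=0$ and elements of $\pi_2P'=\pi_4P'=0$.  Hence the map
$HF_0\to HA$ of~\eqref{eq-res} lifts to $P'$.  Thus $\kappa'$ factors
through a map $\Sigma HF_1\to\Sigma^2H(B/V)$, which is null by
Lemma~\ref{lem-EM}(2).
\end{proof}

\begin{proposition}\label{prop-gain}
Let $f\colon X\to Y$ be a ghost in $\cat{D}(ko)$, and let $g$ be a
$1$-lift of $f$.  Then the composite
\[
\Sigma^{-2}H\pi_{-1}X\xrightarrow{\delta_0}X\cov{0}
\xrightarrow{g_0}Y\cov{1}
\]
lifts to $Y\cov{2}$.
\end{proposition}

\begin{proof}
We must show that the composite
\[
\Sigma^{-2}H\pi_{-1}X\xrightarrow{\kappa}H\pi_0X
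\xrightarrow{\gr_0g}\Sigma H\pi_1Y
\]
is null, where $\kappa$ is $\delta_0$ followed by the projection from
$X\cov{0}$ to $H\pi_0X$.  The cofiber of $\kappa$ is
$X\cov{-1}/X\cov{1}$, so by Lemma~\ref{lem-eta}, $\kappa$ factors
through $HV$, where $V=\eta\pi_{-1}X$.

Let $p\colon L\to X$ be the fiber of $f$.  As $f$ is a ghost, $\pi_*p$
is onto.  Thus $\eta\pi_{-1}L\to V$ is a surjection of $\F_2$-vector
spaces, and has a section.  It follows that $\kappa$ factors through
$H\pi_0p$, and it suffices to show that
\[
e=\gr_0g\circ H\pi_0p\colon H\pi_0L\to\Sigma H\pi_1Y
\]
is null.

Since $fp=0$, the map $g_0\circ p\cov{0}\colon L\cov{0}\to Y\cov{1}$
lifts to the fiber of $Y\cov{1}\to Y$.  This fiber has homotopy only in
negative degrees, so $g_0\circ p\cov{0}$ is null.  Hence $e$ vanishes
on $L\cov{0}$, and so factors through a map
$\Sigma(L\cov{1})\to\Sigma H\pi_1Y$.  Such a map is null, since its
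domain has homotopy only in degrees $\geq2$.
\end{proof}

\begin{theorem}\label{thm-KO}
At the prime $2$, we have $\ghdim KO=\gldim KO=2$.
\end{theorem}

\begin{proof}
Let $f\colon X\to Y$ be a ghost in $\cat{D}(KO)$, and let
$f'\colon Y\to W$ be a composite of two ghosts in $\cat{D}(KO)$.  By
Theorem~\ref{thm-main}, we need only show that $f'f$ is null.  Choose a
$1$-lift $g$ of $f$ and a $3$-lift $g'$ of $f'$, and let $h$ be the
composite
\[
X\cov{0}\xrightarrow{g_0}Y\cov{1}\xrightarrow{g'_1}W\cov{4}.
\]
By Proposition~\ref{prop-gain}, $g_0\delta_0$ lifts to $Y\cov{2}$.
Applying $g'_2$, we see that $h\delta_0$ lifts to a map
$\Sigma^{-2}H\pi_{-1}X\to W\cov{5}$, which is null by
Lemma~\ref{lem-EM}(1).  So $h$ extends to a map
$X\cov{-1}\to W\cov{4}$, and this is null by
Lemma~\ref{lem-periodic}(2).  Thus $f'f$ vanishes on $X\cov{0}$, and
Lemma~\ref{lem-periodic}(1) shows that $f'f$ is null.
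\end{proof}

\end{document}
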